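\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\tilde h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Approximation by several conjugates]
{Simultaneous approximation \\ of a real or complex number by \\
several conjugates of an algebraic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge t\ge 3$, we prove that $(n+t)/t^2$ is the optimal exponent
with which every real transcendental number can be approximated by $t$
conjugates of an algebraic number of degree $n$, or of an algebraic integer
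of degree $n+1$. The case $t=n$ is due to Alain. We also find optimal
exponents for non-real numbers and algebraic integers of odd degree $n+1$.
When all conjugates but one approach the number or its complex conjugate,
the exponent is $4/(n+2)$.
\end{abstract}

\maketitle

\section{Introduction}

The approximation of a given number $\xi$ by algebraic numbers of bounded
degree was studied by E.~Wirsing \cite{Wi} and, for algebraic integers, by
H.~Davenport and W.~M.~Schmidt \cite{DS}. Its quality is measured against
the \emph{height} $H(\alpha)$, the maximum modulus of the coefficients of
the minimal polynomial of $\alpha$ over $\Z$. D.~Roy and M.~Waldschmidt
\cite{RW} asked that $t$ conjugates of $\alpha$ be close to $\xi$ at the
same time. For real $\xi$, algebraic integers of degree $n+1$ and
$t\le n/4$, they obtained the exponent $(n+1)/(4t^2)$, which is sharp up to
a bounded factor (see \cite{Ro} for several target points). At the other
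end of the range, G.~Alain \cite{Al} obtained the exponent $2/n$ for $t=n$,
improving on \cite{AR} when $n=2$. We determine the best exponent for every
$t$ between $3$ and $n$. Transcendental numbers are regarded as having
infinite degree.

\begin{theoremA}
Let $n\ge t\ge 3$ be integers, put $\nu=(n+t)/t^2$, and let $\xi$ be a real
number of degree at least $t\nu$. There is a constant $c=c(\xi,n)$ such that
\begin{itemize}
\item[(i)] infinitely many algebraic numbers $\alpha$ of degree $n$, and
\item[(ii)] infinitely many algebraic integers $\alpha$ of degree $n+1$
\end{itemize}
have $t$ distinct real conjugates $\alpha_1,\dots,\alpha_t$ with
\begin{equation}\label{main}
 \max_{1\le i\le t}|\xi-\alpha_i|\le c\,H(\alpha)^{-\nu}.
\end{equation}
The same holds for $t=2$ and $n\ge3$ with $\nu=2(n+2)/9$.
\end{theoremA}

For $t=n$ this is Alain's exponent. For $t=n-1$ and $t=n-2$ we get
$(2n-1)/(n-1)^2$ and $(2n-2)/(n-2)^2$. When $t\ge3$, the exponent is optimal
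in both (i) and (ii), even for transcendental $\xi$, and the hypothesis on
the degree of $\xi$ is necessary. Alain asked in \cite[Remark~1]{Al} whether
$2/n$ is optimal in (ii) for some transcendental number. We show that it is
so for almost all real numbers.

For non-real $\xi$, the theorem of \cite{RW} applies over a field such as
$\Q(i)$ and gives algebraic integers of even degree. In odd degree we prove
the following.

\begin{theoremB}
Let $\xi\in\C\setminus\R$ and let $n,t$ be positive integers with $n$ even.
Assume that either
\begin{itemize}
\item[(a)] $n=2t$, $\nu=4/(n+2)$ and $\xi$ has degree at least $4$, or
\item[(b)] $t\ge3$, $n\ge 2+2t^2/(t-2)$, $\nu=(n+2t-2)/(2t^2)$ and $\xi$ has
degree at least $2t\nu$.
\end{itemize}
Then, for some $c=c(\xi,n)$, infinitely many algebraic integers of degree
$n+1$, and infinitely many algebraic numbers of degree $n$, have $t$
distinct conjugates satisfying \eqref{main}.
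\end{theoremB}

Case (a) is the analogue of Alain's theorem, since $t$ further conjugates
approach $\bar\xi$. In both cases the exponent is optimal for algebraic
integers. The extremal examples are purely imaginary. For $t=1$,
Y.~Bugeaud and J.-H.~Evertse \cite{BE} had already found non-real numbers
which are unusually badly approximable by algebraic integers of odd degree.

Section 2 contains the optimality statements. The proofs of the theorems
start, as in \cite{DS,RW}, from Mahler's duality and from a polynomial $P$
attached to each integer point of a polar body. In Section 3 we estimate
$P$ one root at a time, which gives an inequality for each of its
irreducible factors. These inequalities are analysed in Section 4. In
Section 5 we conclude by a resultant argument in the manner of Gel'fond's
criterion. The real case $t=n-1$ needs a separate treatment. The
computations of Section 4 were suggested by Reider's method for algebraic
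surfaces \cite{Re}, but they use no geometry.

Put $\ell=1$ if $\xi$ is real and $\ell=2$ otherwise. Throughout, we write
\[
 N=\frac{n+2}{\ell},\qquad m=N-2,\qquad k=m-t,\qquad
 \lambda=\frac1\nu,\qquad \mu=\frac{\lambda}{t}.
\]
Thus $\nu=(m+t)/t^2$ in Theorem A for $t\ge3$ and in Theorem B\,(b). Implied
constants depend at most on $\xi$ and $n$, and on $\varepsilon$ when it
occurs. We write $x^+=\max\{x,0\}$.

\section{Optimality of the exponents}

Suppose that $\alpha$ has degree $n$ or $n+1$, height $H$, and $t$ distinct
conjugates within distance $\rho\le1$ of $\xi$. Its minimal polynomial $Q$
then satisfies $|Q(z)|\ll H(\rho+|z-\xi|)^t$ for $z$ near $\xi$.

Assume first that $\alpha$ is an algebraic integer of degree $n+1$. If $\xi$
is real, put $\zeta=\xi$ and $A=Q$. If $\xi\ne0$ is purely imaginary and $n$
is even, put $\zeta=\xi^2$ and define $A$ by $2TA(T^2)=Q(T)-Q(-T)$; note that
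$|Q(-z)|=|Q(z)|$ on the imaginary axis. In both cases $A\in\Z[T]$ is monic
of degree $m+1$, so $q^{m+1}A(p/q)\equiv p^{m+1}\pmod q$. Denoting by $\|x\|$
the distance from $x$ to $\Z$, we get
\begin{equation}\label{liou}
 q^{-m}\,\|p^{m+1}/q\|\ll H\bigl(\rho+|\zeta-p/q|\bigr)^t
\end{equation}
for all fractions $p/q$ close enough to $\zeta$. This also holds when $\xi$
is real and $\alpha$ is any algebraic number of degree $n\ge2$, because
$q^nQ(p/q)$ is then a non-zero integer. The next two propositions apply in
each of these three situations.

\begin{proposition}\label{opt1}
Let $m\ge t\ge2$. There is a Liouville number $\zeta<0$ for which
$\rho\gg H^{-(m+t)/t^2-\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
We construct the continued fraction of $\zeta$ so that its convergents
satisfy $q_j\ge q_{j-1}^{\,j}$ and $\|p_j^{m+1}/q_j\|\ge1/8$ for all large
$j$. Suppose that they are known up to the index $j-1$, with $q_{j-1}\ge2$.
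Put $M=q_{j-1}^{m+1}$ and choose an integer $w$ with
$wq_{j-2}\equiv1\pmod{q_{j-1}}$ and $|w/M-1/2|\le1/4$. There are arbitrarily
large partial quotients $b$ for which $q_j=bq_{j-1}+q_{j-2}$ satisfies
$wq_j=1+vM$ with $v\in\Z$. Since $p_jq_{j-1}\equiv\pm1\pmod{q_j}$, we have
$p_j^{m+1}\equiv\pm v\pmod{q_j}$. As $v/q_j=w/M-1/(q_jM)$, a large $b$ meets
both requirements.

We may assume that $\rho$ is small. Choose $j$ with $q_j\le1/\rho<q_{j+1}$.
Applying \eqref{liou} to the convergents of indices $j$ and $j-1$ gives
$q_j^{-m}\ll H\rho^t$ and $q_j^{\,t-m/j}\ll H$. It remains to eliminate $q_j$.
\end{proof}

\begin{proposition}\label{opt2}
Let $m=t$ or $m=t-1$. For almost all $\zeta$ we have
$\rho\gg H^{-2/(2t-m)-\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
A unit modulo $q$ has $\ll q^{\varepsilon/2}$ roots of order $m+1$. Hence
the number of units $p$ modulo $q$ with $\|p^{m+1}/q\|<q^{-\varepsilon}$ is
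$\ll q^{1-\varepsilon/2}$. By the Borel--Cantelli lemma, the convergents of
almost every $\zeta$ satisfy $\|p_j^{m+1}/q_j\|\ge q_j^{-\varepsilon}$ and
$q_j\le q_{j-1}^{1+\varepsilon}$ for all large $j$. Take the first $j$ with
$q_j^2\ge1/\rho$. Then \eqref{liou} gives
$\rho^{(m+\varepsilon)(1+\varepsilon)/2}\ll H\rho^t$, and $\varepsilon$ is
arbitrary.
\end{proof}

Proposition \ref{opt1} proves the optimality claimed for Theorem A and for
Theorem B\,(b). Proposition \ref{opt2} proves it for Theorem B\,(a), where
$m=t-1$. For real $\xi$ and $m=t$, it answers Alain's question.

\begin{remark}
If $\xi$ is algebraic of degree $e$ and $Q(\xi)\ne0$, the resultant of $Q$
with the minimal polynomial of $\xi$ gives $1\ll H^e\rho^{\ell t}$. So the
condition $e\ge\ell t\nu$ in Theorems A and B\,(b) cannot be weakened.
\end{remark}

\begin{remark}
We do not settle the case $t=2<n$. For real transcendental numbers, the
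optimal exponent lies between $2(n+2)/9$ and $(n+2)/4$. For non-real
numbers, the values of $n$ between (a) and (b) are also left open.
\end{remark}

\section{Construction of polynomials}

For $R\in\C[T]$, let $\|R\|_\rho$ be the maximum of $|R|$ on the closed
discs of radius $\rho$ centred at $\xi$ and $\bar\xi$. For $X>1$, put
\[
 |R|_X=\max\{\|R\|_1,\ X^t\|R\|_{1/X}\}.
\]
We fix a constant $\kappa$, large in terms of $\xi$ and $n$, and then a
constant $C$, large in terms of $\xi$, $n$ and $\kappa$. Implied constants
do not depend on them. An \emph{obstruction at $X$} is a non-zero linear
form $y$ on the space $\C[T]_{\le n}$ of polynomials of degree at most $n$,
which takes integer values on $\Z[T]_{\le n}$ and satisfies
\[
 |y(R)|<C^{-1}X^{-\lambda}|R|_X\qquad(R\ne0).
\]
For fixed $y$, this is an open condition on $X$. Our first proposition is
the construction of \cite{DS}, with the control of the degree from \cite{BT}
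and of the roots from \cite{RW,Ro}.

\begin{proposition}\label{constr}
If there are arbitrarily large $X$ with no obstruction, then the conclusion
of Theorem A or B holds for $\xi$.
\end{proposition}

\begin{proof}
For such $X$, consider the convex body $|R|_X\le1$ of $\R[T]_{\le n}$.
Taking real parts of the coefficients does not increase $|R|_X$, so the first
minimum of the polar body is at least $C^{-1}X^{-\lambda}$. By Mahler's
theorem \cite[\S VIII.5]{Ca}, its product with the last minimum of the body
is at most $(n+1)!$. Thus every point of $\R[T]_{\le n}$ is at distance
$\ll CX^\lambda$ from each coset of $4\Z[T]_{\le n}$.

Let $B=\prod_{j=1}^t(T-\xi-j/X)$ if $\xi$ is real, and let $B$ be this
product times its complex conjugate otherwise. Let $C'$ be a large multiple
of $C$. We find $Q_1\in T^n+2+4\Z[T]_{\le n}$ and
$Q_2\in T^{n+1}+2+4\Z[T]_{\le n}$ with
\[
 |Q_1-C'X^\lambda B|_X\ll CX^\lambda,\qquad
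 |Q_2-(T^{n+1-\ell t}+C'X^\lambda)B|_X\ll CX^\lambda .
\]
They are irreducible over $\Q$ by Eisenstein's criterion, $Q_2$ is monic,
and their coefficients are $\ll C'X^\lambda$. On the circles
$|z-\xi-j/X|=1/(3X)$, for $1\le j\le t$, the two differences are
$\ll CX^{\lambda-t}$, while $|B|\gg X^{-t}$. By Rouch\'e's theorem, each
$Q_i$ has exactly one root inside each circle, and this root is real if
$\xi$ is. These roots satisfy \eqref{main}. They differ from $\xi$ and tend
to it, so there are infinitely many of them.
\end{proof}

Let $y$ be an obstruction at $X$. Its \emph{rank} is the least $D$ for which
some non-zero $P\in\C[T]_{\le D}$ satisfies $y(P\,\C[T]_{\le n-D})=0$.
Counting equations gives $1\le D\le n/2+1$. We choose such a $P=P_y$,
primitive in $\Z[T]$ and independent of $X$. We treat it as a binary form of
degree $D$. Thus it has $D-\deg P$ roots at $\infty$, each corresponding to
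an irreducible factor $1$ which is counted as linear.

Put $|\alpha|^*=\max\{1,|\alpha|\}$, $L_\alpha=(T-\alpha)/|\alpha|^*$ and
$L_\infty=1$. Then $P=\pm M(P)\prod_\alpha L_\alpha$, where $M$ is the Mahler
measure. For $S\in\C[T]_{\le n+1-D}$, put
$S\langle\alpha\rangle=S(\alpha)/(|\alpha|^*)^{n+1-D}$, and let
$S\langle\infty\rangle$ be the coefficient of $T^{n+1-D}$.

\begin{lemma}\label{norm}
For each root $\alpha$ of $P$ there is a number $c_\alpha$ such that
$y(SP/L_\alpha)=c_\alpha S\langle\alpha\rangle$ for all
$S\in\C[T]_{\le n+1-D}$. For each irreducible factor $G$ of $P$, the product
of the $|c_\alpha|$ over the roots of $G$ is at least $M(G)^{n+2-D}$.
\end{lemma}

\begin{proof}
The form $S\mapsto y(SP/L_\alpha)$ vanishes on $L_\alpha\C[T]_{\le n-D}$,
which is the kernel of $S\mapsto S\langle\alpha\rangle$. So $c_\alpha$
exists, and it is non-zero by the minimality of $D$. For $\alpha=\infty$ it
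is an integer. Otherwise $c_\alpha=(|\alpha|^*)^{n+2-D}c'_\alpha$, where the
numbers $c'_\alpha=y(P/(T-\alpha))\in\Q(\alpha)$ are conjugate as $\alpha$
runs through the roots of $G$. At a finite place $v$ of $\Q(\alpha)$,
Gauss's lemma bounds the coefficients of $P/(T-\alpha)$ by
$\max\{1,|\alpha|_v\}^{-1}$. Taking $S=1$ and $S=T^{n+1-D}$, we get
$|c'_\alpha|_v\le\max\{1,|\alpha|_v\}^{-(n+2-D)}$. By the product formula,
the norm of $c'_\alpha$ has modulus at least $|g_0|^{n+2-D}$, where $g_0$ is
the leading coefficient of $G$.
\end{proof}

Put $\rho_0=1$ if $\xi$ is real and $\rho_0=|\mathrm{Im}\,\xi|$ otherwise.
Define
\[
 a_\alpha=\min\bigl\{1,\ \bigl(\log_X(\rho_0/|\alpha-\xi|)\bigr)^+\bigr\},
\]
with $a_\xi=1$ and $a_\infty=0$. To a primitive form $F$ of degree $e$ we
attach
\begin{gather*}
 d_F=e/\ell,\qquad h_F=\log_X(\kappa^eM(F)),\qquad a_F=\sum_\alpha a_\alpha,\\
 u_F=d_F-a_F,\qquad \hh_F=h_F-a_F+d_F/2,
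\end{gather*}
where $\alpha$ runs through the roots of $F$ with multiplicity. These
quantities are additive in $F$. When $\ell=2$, at most one of $a_\alpha$ and
$a_{\bar\alpha}$ is non-zero. So $u_F\ge0$ in all cases.

We have $|\alpha-\beta|\ll|\alpha|^*|\beta|^*X^{-\min\{a_\alpha,a_\beta\}}$,
and likewise with $a_{\bar\alpha},a_{\bar\beta}$. If $F$ and $G$ are coprime,
their resultant is a non-zero integer. Since $\kappa$ is large, summing over
their roots gives
\begin{equation}\label{res}
 d_Fh_G+d_Gh_F\ge\sum_{\alpha,\beta}\min\{a_\alpha,a_\beta\}\ge a_Fa_G .
\end{equation}
The inequality between the outer terms can be rewritten as
\begin{equation}\label{res2}
 d_F\hh_G+d_G\hh_F\ge u_Fu_G .
\end{equation}
For a fixed $F$, as $X\to\infty$, the number $h_F$ tends to $0$ and $a_F$
tends to the multiplicity of $\xi$ as a root of $F$. If $\xi$ is algebraic,
we take $\kappa$ so large that its minimal polynomial $G$ satisfies
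\begin{equation}\label{minpol}
 1\le a_G\le 1+h_G/t\qquad\text{for all }X>1.
\end{equation}

The \emph{type} of the obstruction $y$ at $X$ is the triple $(d,h,a)$ given by
\[
 d=d_P,\qquad a=\max\{a_P,\lfloor d\rfloor-k-1\},\qquad h=h_P+a-a_P.
\]
Put
\[
 \varphi(x)=\min_{j\in\Z}\bigl((t-2j)x+j(j+1)\bigr).
\]
The minimum is attained at $j=\lfloor x\rfloor$. We have $\varphi(x)\le tx$,
$\varphi(x)\le x(t+1-x)$ and $\varphi(x+1)=\varphi(x)+t-2x$. We call a real
triple $(d,h,a)$ \emph{admissible} if $h\ge0$, $0\le a\le d\le N/2$ and
\begin{equation}\label{adm}
 (N-2d)h+d\lambda<\varphi(a).
\end{equation}
This implies $\mu d<a<t+1$.

\begin{proposition}\label{type}
The type $(d,h,a)$ of an obstruction is admissible, and each irreducible
factor $G$ of $P$ satisfies
\begin{equation}\label{fac}
 (N-d)h_G+d_G(\lambda-h)<(t+1-a)a_G .
\end{equation}
\end{proposition}

\begin{proof}
Put $j=\lfloor a\rfloor$ and $s=(t-j)^+$. Since $j\ge\lfloor d\rfloor-k-1$,
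we have $\ell s\le n+1-D$. Let $\alpha$ be a root of $P$. As
$|c_\alpha|=|c_{\bar\alpha}|$, we may assume that $\alpha$ is at least as
close to $\xi$ as to $\bar\xi$. Choose $z$ with $|z-\xi|=1/X$ as far as
possible from $\alpha$ (any such $z$ if $\alpha=\infty$). Put
$S=(T-z)^s(T-\bar\xi)^{(\ell-1)s}$, multiplied by $T^{n+1-D-\ell s}$ if
$|\alpha|>1$. Then
\[
 |S\langle\alpha\rangle|\gg X^{-sa_\alpha},\qquad
 |SP/L_\alpha|_X\ll M(P)X^{(t-s-a_P+a_\alpha)^+}\le X^{h+(t-s-a+a_\alpha)^+}.
\]
Hence $|c_\alpha|\ll C^{-1}X^{h-\lambda+\chi(a_\alpha)}$, where
$\chi(x)=sx+(t-s-a+x)^+$. Note that $\chi(0)=0$. We multiply over the roots
of $G$, use Lemma \ref{norm}, take logarithms and divide by $\ell$. Since
$C$ is large in terms of $\kappa$, we obtain
\begin{equation}\label{chi}
 (N-d)h_G+d_G(\lambda-h)<\sum_{\alpha\text{ root of }G}\chi(a_\alpha).
\end{equation}
If $a\ge t+1$, then $a=a_P$ and $\chi$ vanishes on $[0,1]$. Summing
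\eqref{chi} over the factors of $P$ gives $(N-2d)h+d\lambda<0$, which is
absurd. So $s=t-j$ and, with $\theta=a-j$,
\[
 \chi(x)=(t-j)x+(x-\theta)^+\le(t+1-a)x\qquad(0\le x\le1).
\]
This proves \eqref{fac}.

Suppose that $a=a_P$. Then $\sum(a_\alpha-\theta)^+\le j(1-\theta)$, the sum
being over the roots of $P$. Indeed this is clear if at most $j$ terms are
positive, and otherwise the sum is at most $a-(j+1)\theta$. Thus
$\sum\chi(a_\alpha)\le\varphi(a)$, and summing \eqref{chi} gives \eqref{adm}.

If $a>a_P$, then $a$ is an integer and $N-d\le t+1-a$. We sum \eqref{fac}
and add $(N-d)(h-h_P)\le(t+1-a)(a-a_P)$ to obtain \eqref{adm}.
\end{proof}

\section{Estimates for degrees and heights}

In this section we are in the situation of Theorem B\,(b), or in that of
Theorem A with $t=2$ or $k\ge2$. We prove the following.

\begin{proposition}\label{region}
There is a set $K$ of points $(\delta,\eta)$, all satisfying $\eta<\mu$ and
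$(N-2\delta)\eta+\lambda\delta<t$, with the following properties.
\begin{itemize}
\item[(i)] Any two points of $K$ satisfy $\delta\eta'+\delta'\eta<1$.
\item[(ii)] If an obstruction $y$ has type $(d,h,a)$, then $d<N/2$ and
$(d/a,h/a)\in K$.
\item[(iii)] If moreover $G$ is an irreducible factor of $P_y$ with $a_G>0$,
and $b=\max\{1,a_G\}$, then $(d_G/b,h_G/b)\in K$.
\end{itemize}
\end{proposition}

Put $\Delta=2N\lambda-(t+1)^2$. For $t=2$ we have $\Delta=0$. For
$\lambda=t^2/(m+t)$, the condition $\Delta\ge0$ reads
$k(t^2-2t-1)\ge2t$. The identity
\begin{multline}\label{hodge}
 2(N-2d)(\lambda-2h)\\
 =\Delta+(t+1-2a)^2+4\bigl(a(t+1-a)-(N-2d)h-d\lambda\bigr)
\end{multline}
shows that, when $\Delta\ge0$, admissible triples have $d<N/2$ and
$h<\lambda/2$.

We postpone the pairs $(m,t)=(5,3)$ and $(6,3)$ to the end of the section.
In all other cases $\Delta\ge0$. Put
\[
 g(\delta)=\frac{t-\lambda\delta}{N-2\delta}
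 =\frac\lambda2-\frac{\gamma}{N-2\delta},
 \qquad\text{where }\gamma=\frac{N\lambda}{2}-t>0 .
\]
This function is decreasing and concave on $[1,1/\mu]$ and vanishes at
$1/\mu$. We have $g(1)\le\mu$, with equality if $t\ge3$.

Every admissible triple has $2dh<a^2$, since otherwise
\[
 (N-2d)h+d\lambda\ge\frac{Na^2}{2d}+d\lambda-a^2
 \ge a\sqrt{2N\lambda}-a^2\ge\varphi(a).
\]
It follows that $(N-2d/a)h+d\lambda<ta$. For $a\ge1$, add
$2dh(1-1/a)\le a(a-1)$ to \eqref{adm}; for $a<1$, use $\varphi(a)\le ta$.
Therefore
\begin{equation}\label{under}
 1\le d/a<1/\mu\quad\text{and}\quad h/a<g(d/a)
 \quad\text{for admissible }(d,h,a).
\end{equation}

Put $\delta_0=1/\mu$ if $t=2$ or $k(t-2)\ge2t$. This covers Theorem B\,(b).
In the remaining cases, which we call \emph{special}, $\xi$ is real and we
put $\delta_0=1+k/2<1/\mu$. These cases are
\begin{equation}\label{list}
 k=2,\ t\ge4\qquad\text{and}\qquad (m,t)=(7,3),\ (8,3),\ (7,4),\ (8,5).
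\end{equation}
Let $K$ be the set of $(\delta,\eta)$ with $1\le\delta<1/\mu$, $\eta\ge0$ and
\[
 \eta<g(\delta)\ \text{ if }\delta\le\delta_0,\qquad
 \eta<1-\mu\delta\ \text{ if }\delta>\delta_0 .
\]
For $\delta<1/\mu$, we have $g(\delta)\le1-\mu\delta$ exactly when
$\delta\le1+k/2$. So $K$ lies under the graph of $g$, and its upper boundary
is continuous and decreasing.

\begin{lemma}\label{phi}
The function $\Phi(\delta,\delta')=\delta g(\delta')+\delta'g(\delta)$ is at
most $1$ on $[1,\delta_0]^2$ and on $[1,1/\mu]\times\{\delta_0,1/\mu\}$.
Consequently $\delta\eta'+\delta'\eta<1$ whenever $(\delta,\eta)$ is in $K$
and $(\delta',\eta')$ is in its closure.
\end{lemma}

\begin{proof}
First, $\Phi(\delta,1/\mu)=g(\delta)/\mu\le1$. In the special cases,
$\Phi(\delta,\delta_0)$ is concave in $\delta$ and equals $1$ at $\delta=1$.
Its derivative there is $1-\mu\delta_0(m+t-2)/m$. This is negative, because
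$m(m+t)<t\delta_0(m+t-2)$. For $k=2$ this inequality reads $t^2>3t+2$, and
for the other pairs in \eqref{list} it reads $70<72$, $88<94.5$, $77<90$ and
$104<137.5$. So $\Phi(\delta,\delta_0)\le1$.

With $r=N-2\delta$, $r'=N-2\delta'$ and $s=r+r'$, we have
\[
 \Phi(\delta,\delta')=t-\frac{\lambda s}{4}-\frac{\gamma s(N-s)}{2rr'} .
\]
For fixed $s$ this is monotone in $rr'$. So the maximum on $[1,\delta_0]^2$
is attained on the diagonal or on the boundary. On the diagonal,
$2\delta g(\delta)\le1$ because $(\delta,\eta,1)$ is admissible for
$0\le\eta<g(\delta)$. There remains the side $\delta'=1$. If $t\ge3$, then
$\Phi(\delta,1)=\mu\delta+g(\delta)\le1$ since $\delta\le1+k/2$. If $t=2$,
then $\gamma=1/4$ and, as $g(1)\le1/2$,
\[
 \Phi(\delta,1)=1+g(1)-\frac1{4r}-\frac{r\,g(1)}2
 \le1+g(1)-\sqrt{g(1)/2}\le1 .
\]
The last assertion follows by bilinearity. Indeed the upper boundary of $K$
lies in the convex hull of $(1/\mu,0)$ and the graph of $g$ over
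$[1,\delta_0]$.
\end{proof}

For an admissible triple with $a\ge1$, consider the inequality
\begin{equation}\label{W}
 (N-d)\eta+\delta(\lambda-h)<t+1-a
\end{equation}
and the concave function $\Psi(x)=(N-d)g(x)+x(\lambda-h)-(t+1-a)$. The point
$(d/a,h/a)$ satisfies \eqref{W} by \eqref{adm}, and the point in
Proposition \ref{region}\,(iii) satisfies it by \eqref{fac}.

\begin{lemma}\label{shift}
Let $(d,h,a)$ be admissible with $a\ge1$. Suppose that $x\in[1,1/\mu]$
satisfies $x\le d-a+1$, $g(x)\le h$ and $\Psi(x)<0$. Put $d'=d-x$ and
$a'=a-1$. Then $g(x)<h$, and there is an admissible triple $(d',h_0,a')$ with
$xh_0+d'g(x)=a'$.
\end{lemma}

\begin{proof}
Put $h'=h-g(x)$. Since $(N-2x)g(x)+\lambda x=t$, we have
$\Psi(x)=a'-xh'-d'g(x)$, and \eqref{adm} becomes
\[
 (N-2d)h'+d'(\lambda-2g(x))<\varphi(a')-2a'.
\]
As $\lambda\ge tg(x)$ and $\varphi(a')\le ta'$, this gives
$(t-2)d'g(x)<(t-2)a'$. Hence $h_0=(a'-d'g(x))/x$ satisfies $0<h_0<h'$.
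Replacing $h'$ by $h_0$ in the displayed inequality, we get
$(N-2d')h_0+d'\lambda<\varphi(a')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{region}]
Part (i) is in Lemma \ref{phi}. In the special cases we need two
observations.

First, if $e$ is an integer, $b\ge1$ and $e/b>\delta_0$, then
\begin{equation}\label{int}
 e-b>\frac{(\lfloor k/2\rfloor+2)k}{k+2}\ge\frac mt=\frac1\mu-1 ,
\end{equation}
as one checks on the list \eqref{list}.

Secondly, let $(d,h,a)$ be admissible with $a\ge1$ and
$1/\mu-1\le d-a\le k+1$. Then \eqref{W}, with $\delta,\eta\ge0$, implies
$\eta<1-\mu\delta$. Indeed, if $\Psi(1/\mu)$ were negative, Lemma \ref{shift}
would give an admissible triple with $h_0=\mu a'$, against \eqref{under}. So
$\lambda-h\ge\mu(t+1-a)$. As $N-d\ge t+1-a$, the claim follows.

(ii) We show that $(d/a,h/a)\in K$ for every admissible triple, provided
that $d\in\Z$ and $d-a\le k+1$ in the special cases. Types satisfy this
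proviso. By \eqref{under}, we may assume that the case is special and that
$d/a>\delta_0$. If $a\ge1$, the two observations apply. If $a<1$, then
$d<1/\mu\le\lfloor k/2\rfloor+2$. So $N-2d\ge t$, and \eqref{adm} gives
$h+\mu d<a$.

(iii) Write $(\delta,\eta)=(d_G/b,h_G/b)$. Since $a_G>0$, we have
$1\le b\le d_G$. If $a<1$, then $\delta\le d/a$ and $\eta\le h/a$, and we
conclude by (ii). Suppose that $a\ge1$. Either $a=a_P$ or
$d-a\ge k+1\ge1/\mu-1$. Therefore
\[
 d-a\ge\min\{d_G-b,\ 1/\mu-1\}\ge\min\{\delta,1/\mu\}-1 .
\]
If the case is special and $\delta>\delta_0$, the two observations apply
again.

Otherwise, assume that $(\delta,\eta)\notin K$ and put
$\delta_1=\min\{\delta,\delta_0\}$. Then $g(\delta_1)\le\eta\le h$, and
\eqref{W} gives $\Psi(\delta_1)<0$. The interval
\[
 \{x\in[1,\delta_0]\,:\ g(x)\le h,\ x\le d-a+1\}
\]
contains $\delta_1$. By concavity, $\Psi(x)<0$ at one of its endpoints $x$.
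Lemma \ref{shift} shows that $g(x)<h$, so $x$ is $\delta_0$, $d-a+1$ or $1$.
It also gives a point $(\delta',\eta')=(d'/a',h_0/a')$ with
$x\eta'+\delta'g(x)=1$. By \eqref{under}, we have $\Phi(x,\delta')>1$. This
contradicts Lemma \ref{phi} if $x=\delta_0$, and also if $x=d-a+1$, since
then $\delta'=1$. If $x=1$, the triple $(d',h_0,a')$ satisfies the proviso
in the proof of (ii). So $(\delta',\eta')\in K$, which contradicts the last
assertion of Lemma \ref{phi}.

\smallskip
It remains to treat $t=3$ and $m=n\in\{5,6\}$, where $\mu$ is $3/8$ or $1/3$.
Here $d\le3$ (by \eqref{hodge} if $n=6$), so $a=a_P$. Let $K$ be the set of
points with $1\le\delta<1/\mu$ and $\eta\ge0$ strictly below the concave
broken line joining $(1,\mu)$, $(2,1/4)$ and $(1/\mu,0)$. These vertices lie
on the graph of $g$, and any two of them, equal or not, satisfy
$\delta\eta'+\delta'\eta\le1$. This gives (i).

For fixed $d$, the admissible triples lie strictly below a broken line. Its
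vertices with $h>0$ are
\begin{align*}
 &(1,\tfrac38,1),\ (2,\tfrac14,1),\ (2,\tfrac7{12},2),\ (3,\tfrac58,2)
   &&\text{if }n=5,\\
 &(1,\tfrac13,1),\ (2,\tfrac14,1),\ (2,\tfrac12,2),\ (3,\tfrac12,2)
   &&\text{if }n=6,
\end{align*}
and those with $h=0$ have $\mu d\le a\le d$. At each vertex, $(d/a,h/a)$ is
in the closure of $K$. This gives (ii) by convexity.

For (iii), we may assume that $a\ge1$ and $d_G<d$, so that $\delta\le d-1$.
From \eqref{W}, \eqref{adm} and $\varphi(a)\le a+2$, we get
\[
 (N-d)\eta+\delta\lambda<6-d\lambda-(N-2d-\delta)h .
\]
Recall that $h\ge\eta$. If $d=2$, then $\delta=1$ and we find $\eta<\mu$. If
$d=3$ and $n=5$, then $h<5/8$ and we find $\eta<(4-\delta)/8$. If $d=3$ and
$n=6$, we find $\eta<(3-\delta)/(7-\delta)\le(5-\delta)/12$. In each case
$(\delta,\eta)\in K$.
\end{proof}

\section{Proof of Theorems A and B}

By Proposition \ref{constr}, it suffices to derive a contradiction from the
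assumption that there is an obstruction at every $X\ge X_0$.

\subsection*{The cases covered by Section 4}
For an obstruction of type $(d,h,a)$, we have $a-a_P\le h<\mu a$ and
$a>\mu d$. Hence
\begin{equation}\label{lower}
 a_P>\mu(1-\mu)/2>0 .
\end{equation}
Let $\rho(y)$ be the distance from $\xi$ to the nearest root of $P_y$. We
claim that two obstructions $y,y'$ at the same $X$ have $\rho(y)=\rho(y')$.

Suppose that $\rho(y)<\rho(y')$. Let $G$ be an irreducible factor of $P_y$
with a root $\alpha$ at distance $\rho(y)$ from $\xi$. Then $a_G>0$, and $G$
does not divide $P'=P_{y'}$. Moreover $a_\alpha\ge a_\beta$ for every root
$\beta$ of $P'$. With $b=\max\{1,a_G\}$, the estimate \eqref{res} thus gives
\[
 d_Gh_{P'}+d_{P'}h_G\ge b\,a_{P'} .
\]
As $d_G\ge b$, the type of $y'$ also satisfies $d_Gh'+d'h_G\ge ba'$. This
contradicts Proposition \ref{region} and proves the claim.

So $\rho(y)$ is a locally constant function of $X\ge X_0$, and hence a
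constant. If it is positive, then $a_P\to0$ as $X\to\infty$, against
\eqref{lower}. Therefore $\xi$ is algebraic and its minimal polynomial $G$
divides $P_y$. Since $N-2d$ is a positive integer,
Proposition \ref{region}\,(iii) gives $h_G+\lambda d_G<ta_G$. By
\eqref{minpol}, we get $d_G<t\nu$, contrary to the hypothesis on the degree
of $\xi$.

\subsection*{The non-real case with $n=2t$}
Here $N=t+1=2\lambda$, and \eqref{adm} gives $(N-2d)\hh_P+(d-a)^2<0$. So, for
each $X\ge X_0$, some irreducible $G$ has $\hh_G<0$. By \eqref{res2}, it is
unique up to sign. The condition being open in $X$, the same $G$ serves for
all $X\ge X_0$. Letting $X\to\infty$ shows that $G(\xi)=0$. Then $d_G\ge2$,
and \eqref{minpol} gives $\hh_G\ge0$, a contradiction. Theorem B is proved.

\subsection*{The real case with $t=n$ or $t=n-1$}
Suppose that a reduced fraction $p/q$ with $q$ large satisfies
$|\xi-p/q|\le q^{-1/\mu}$. Put $G=qT-p$ and $X=q^{1/\mu}$, so that
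$X^\lambda=q^t$. Let $y$ be an obstruction at $X$. Since $|G^tT^i|_X\ll q^t$,
it vanishes on $G^t\C[T]_{\le n-t}$. Let $j<t$ be the largest integer for
which $y$ does not vanish on $G^j\C[T]_{\le n-j}$. On this space,
$y(G^jS)=c'q^{n-j}S(p/q)$ with a non-zero integer $c'$. Take
$S=(T-z)^{t-j}$, where $z=\xi\pm1/X$ and $|z-p/q|\ge1/X$. Then
$|G^jS|_X\ll q^j$, so
\[
 q^{n-j}X^{j-t}\ll C^{-1}q^{j-t}.
\]
This says $q^{j(1/\mu-2)}\ll C^{-1}$, which is false because $\mu\le1/2$.

For $t=n$ we have $\mu=1/2$, and the convergents of $\xi$ finish the proof.
From now on $t=n-1$, so $\xi$ has degree at least $3$. By the above, we may
assume that
\begin{equation}\label{dioph}
 |\xi-p/q|\gg q^{-1/\mu}\qquad\text{for all fractions }p/q.
\end{equation}
We choose $\kappa$ so large that $h_G\ge\mu a_G$ for every linear $G$, and
then choose $C$. Put
\[
 \tau=1-2\mu=\frac1{2t+1},\qquad \sigma=\frac{1-\mu}2=\frac{(t+1)\tau}2 .
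\]
A linear $G$ satisfies $\hh_G\ge(1-\mu)u_G-\tau/2$. An irreducible $G$ of
degree $e\ge2$ satisfies $\hh_G\ge0$. Indeed its discriminant, estimated as
in \eqref{res}, gives
\[
 2(e-1)h_G\ge\sum_{\alpha\ne\beta}\min\{a_\alpha,a_\beta\}
 \ge\sum_{\alpha\ne\beta}(a_\alpha+a_\beta-1)=(e-1)(2a_G-e).
\]

Let $y$ have type $(d,h,a)$, and put $r=N-2d=t+3-2d$. Taking $j=d-1$ and
$j=d-2$ in the definition of $\varphi$, we deduce from \eqref{adm} that
\[
 r\hh_P+d\sigma<\min\{d-a,\ 2-d+a\}\le\min\{u_P,1\}.
\]
Let $F=F_y$ be the product of the non-linear irreducible factors of $P$,
with multiplicity. Put $e=\deg F$, $f=d-e$, $w=u_P-u_F$ and
$v=\min\{u_F,1\}$. Since $\sigma-r\tau/2=(d-1)\tau$, we obtain
\begin{equation}\label{star}
 r\hh_F+e\sigma+f(d-1)\tau+r(1-\mu)w<\min\{u_F+w,1\}.
\end{equation}
If $r\ge2$ or $f=0$, this implies
\begin{equation}\label{star2}
 r\hh_F+e\sigma+f(d-1)\tau<v .
\end{equation}
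Then $e\ne0$, and $e\le3$ as $\sigma>1/4$. So $F$ is irreducible of degree
$2$ or $3$.

Assume that $t\ge4$. Then $r\ge1$, by parity if $t=4$, and by \eqref{hodge}
if $t\ge5$. We claim that $e\in\{2,3\}$ and
\begin{equation}\label{claim}
 0\le\hh_F<\theta\gamma_e\tau,\qquad\text{where }\
 \theta=\frac{v-e\sigma}{1-e\sigma},\quad\gamma_2=2,\quad\gamma_3=\frac32 .
\end{equation}
Under \eqref{star2}, this follows from $0<\theta\le1$ and
$1-e\sigma-f(d-1)\tau\le r\gamma_e\tau$. For both values of $e$, the last
inequality reduces to $t+d^2-7d+8\ge0$, which holds for $t\ge4$.

In the remaining case, $r=1$ and $f\ge1$. Then $d\ge3$ and
$(d-1)\tau=\mu/2$, and \eqref{star} gives
\[
 \hh_F+e\sigma+f\mu/2<\mu+(1-\mu)v .
\]
This excludes $e=0$. Since $2\sigma+\mu=1$ and $\sigma>\mu/2$, it forces
$e=2$ and $f=1$. So $t=4$ and $\hh_F<(5v-3)/9\le(9v-5)/18=2\theta\tau$. This
proves \eqref{claim}.

The vector $(e,\theta\gamma_e\tau,v)$ is a non-negative combination of
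\[
 (2,2\tau,1),\qquad(3,3\tau/2,1),\qquad(1/\sigma,0,1).
\]
Any two of these, equal or not, satisfy $x_1x_2'+x_1'x_2\le x_3x_3'$, because
$9\tau\le1$ and $2\tau\le\sigma$. Thus two obstructions at the same $X$ give
$e\hh_{F'}+e'\hh_F<u_Fu_{F'}$, and \eqref{res2} shows that $F=\pm F'$. So $F$
is independent of $X$. As $X\to\infty$, the limit of $\hh_F$ is at least
$1/2$, since $\xi$ is not quadratic. This contradicts \eqref{claim}.

\subsection*{The real case with $n=4$ and $t=3$}
Here $\lambda=9/7$, and \eqref{dioph} holds with $1/\mu=7/3$. By
\eqref{star2}, an obstruction either has rank $3$, or has rank $2$ with
$P_y$ irreducible and $\hh_{P_y}<3/14$. We consider only primitive
obstructions, up to sign. Two distinct ones are \emph{neighbours} if they
are obstructions at a common $X\ge X_0$. The numbers $y_i=y((T-\xi)^i)$
satisfy
\begin{equation}\label{weights}
 |y_i|\le C^{-1}X^{\omega_i/7},\qquad
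 (\omega_0,\dots,\omega_4)=(12,5,-2,-9,-9).
\end{equation}
We cannot have $y_2=y_3=y_4=0$, as $\xi$ would then be a triple root of the
non-zero integer polynomial $z\mapsto y((T-z)^4)$. So $y$ is an obstruction
only for $X$ in a bounded open set, and therefore it has a neighbour.

Let $\mathcal A(y)$ be the plane of all $R\in\Q[T]_{\le3}$ with
$y(R)=y(TR)=0$. If $y$ has rank $2$, it consists of the multiples of $P_y$.
If $y$ has rank $3$, then $\mathcal A(y)\cap T\mathcal A(y)=0$. In that case
$\mathcal A(y)+T\mathcal A(y)$ is the kernel of $y$ in $\Q[T]_{\le4}$, so
$\mathcal A(y)$ determines $y$.

For neighbours $y,y'$, the determinant of the four forms $y(R)$, $y(TR)$,
$y'(R)$, $y'(TR)$ on $\Z[T]_{\le3}$ is an integer. Computed with $T-\xi$ in
place of $T$, it is $\ll C^{-4}X^{-1/7}$, so it vanishes. Thus
$\mathcal A(y)\cap\mathcal A(y')\ne0$, and this intersection is a line if
$y$ has rank $3$. We claim that this line does not depend on $y'$.

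Suppose that two neighbours $y'$ and $y''$ of $y$, met at $X_1\le X_2$, give
distinct lines $\Q P'$ and $\Q P''$. For $U,V$ of degree at most $1$, let
$\beta(U,V)$ be the determinant of the forms $y(R)$, $y(TR)$, $y'(UR)$,
$y''(VR)$. Evaluating it in a basis containing $P'$ and $P''$, we see that it
is a non-zero multiple of $y'(UP'')\,y''(VP')$. So $\beta$ is an integral
bilinear form of rank one. Put $\beta_{ij}=\beta((T-\xi)^i,(T-\xi)^j)$.

Write $X_1=Y^7$ and $X_2=(YZ)^7$. For $y$, we use \eqref{weights} at $X_1$
when $i\le1$ and at $X_2$ when $i\ge2$. The non-zero integer
$\det(y_{i+j})_{0\le i,j\le2}$ is then $\ll C^{-3}\max\{1,YZ^{-9}\}$, so
$1\le Z^9\le Y$. We expand $\beta_{ij}$ along its first two rows. In the
table below, $(i,j)$ stands for a bound $\ll C^{-2}Y^iZ^j$. The first line
bounds the minors of these two rows in the given columns. The other lines
bound the complementary minors.
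\[
{\small
\begin{array}{c|cccccc}
 &01&02&03&12&13&23\\ \hline
 y&(10,0)&(3,-2)&(3,-9)&(-4,-4)&(-4,-9)&(-11,-11)\\ \hline
 \beta_{00}&(-11,-2)&(-4,5)&(3,5)&(3,12)&(10,12)&(17,12)\\
 \beta_{01}&(-11,-9)&(-4,-9)&(-4,-2)&(3,-9)&(3,5)&(10,5)\\
 \beta_{10}&(-11,-2)&(-4,5)&(-4,5)&(3,12)&(3,12)&(10,12)\\
 \beta_{11}&(-18,-9)&(-11,-2)&(-11,-2)&(-4,5)&(-4,5)&(3,5)
\end{array}}
\]
Hence
\begin{align*}
 |\beta_{00}|&\ll C^{-4}Y^6Z^3, & |\beta_{01}|&\ll C^{-4}Y^{-1}Z^{-4},\\
 |\beta_{10}|&\ll C^{-4}Y^{-1}Z^8, & |\beta_{11}|&\ll C^{-4}Y^{-8}Z .
\end{align*}
The integer $\beta(1,T)-\beta(T,1)=\beta_{01}-\beta_{10}$ must therefore
vanish. So $\beta$ is symmetric of rank one, and there are coprime integers
$p,q$ and an integer $c'\ne0$ with
\[
 \beta_{00}=c'q^2,\qquad\beta_{01}=c'q(p-q\xi),\qquad\beta_{11}=c'(p-q\xi)^2 .
\]
Since $|\beta_{11}|<1$, we have $q\ne0$. Then
\[
 |q|^{7/3}|\xi-p/q|\le|\beta_{00}|^{1/6}|\beta_{01}|\ll C^{-4},
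\]
against \eqref{dioph}. This proves the claim.

For $y$ of rank $3$, we may thus take for $P_y$ a primitive generator of
this line. With this choice, neighbours have the same $F_y$ up to sign, so
$F=F_y$ is independent of $X$. If obstructions of rank $2$ occur at
arbitrarily large $X$, then $F$ is quadratic and $\hh_F<3/14$ at these $X$,
whereas $\hh_F\to1$. So all obstructions at large $X$ have rank $3$, and
they share the same $P$. For them, \eqref{adm} gives
$27/7<\varphi(a)\le a+2$ with $a=\max\{a_P,1\}$. Hence $a_P>13/7$ for all
large $X$. This makes $\xi$ a multiple root of the cubic form $P$, which is
impossible as $\xi$ is irrational. Theorem A is proved. \qed

\end{document}
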